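\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lone}{\ell^1(\Sigma)}
\newcommand{\cstar}{C^*(\Sigma)}
\newcommand{\fs}{c_{00}(\Sigma)}
\newcommand{\Aone}{C(X)'_1}
\newcommand{\Astar}{C(X)'_*}
\newcommand{\Afin}{C(X)'_{00}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ev}{\mathrm{ev}}

\begin{document}

\title[Commutants and projections: a short proof]{A short proof of the
theorems of de Jeu and Tomiyama on maximal abelian subalgebras and
projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A homeomorphism $\sigma$ of a compact Hausdorff space $X$ gives rise to a
crossed product Banach $^*$-algebra $\lone$, with enveloping $C^*$-algebra
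$\cstar$. De Jeu and Tomiyama determined the characters and the
$C^*$-envelope of the commutant of $C(X)$ in $\lone$. They also showed that,
in either algebra, a positive projection onto the commutant exists precisely
when the fixed point set of each power of $\sigma$ has closed interior, and
that it is then unique. We derive these theorems, in full generality, from
one family of vector states indexed by $X\times\T$ and one spectral radius
estimate. Neither the classification of the pure states of $\cstar$ nor
Baire's theorem is needed. In the appendix we answer their question on the
uniqueness of norm one projections in $\lone$.
\end{abstract}

\maketitle

\section{Introduction}\label{s:introduction}

Consider a compact Hausdorff space $X$ together with a homeomorphism
$\sigma$. Two algebras encode the system $\Sigma=(X,\sigma)$: the involutive
Banach algebra $\lone$ of absolutely convergent series $\sum_k f_k\delta^k$
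with coefficients in $C(X)$, and its enveloping $C^*$-algebra $\cstar$. The
commutants $\Aone$ and $\Astar$ of $C(X)$ in these algebras are maximal
abelian, and they owe their importance to the fact that they meet every
non-zero closed ideal non-trivially \cite{dJST,ST}.

Their structure was worked out by de Jeu and Tomiyama in \cite{dJT}. It is
shown there that the maximal ideal space of $\Aone$ is an explicit quotient of
$X\times\T$, that $\Aone$ is hermitian and semisimple, and that $\Astar$ is
its enveloping $C^*$-algebra. This leads up to the projection theorem. Let
$U_k$ be the interior of the fixed point set of $\sigma^k$, and let $\chi_k$
be its characteristic function. In both algebras, a positive projection onto
the commutant exists if and only if every $U_k$ is closed, and the only one is
then $\sum_k f_k\delta^k\mapsto\sum_k\chi_kf_k\delta^k$. The proof in
\cite{dJT} first classifies, case by case, all characters of the algebraic
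commutant, including the discontinuous ones. These are then matched, in three
cases, with the known pure states of $\cstar$. The positivity and the module
properties of the projection are verified by computation. Uniqueness comes
from a dense set of characters with a unique state extension, which is found
with Baire's theorem.

The $C^*$-part of the projection theorem, announced in \cite{ST}, has since
been placed in wider settings. Brown, Nagy, Reznikoff, Sims, and Williams
\cite[Proposition~4.1]{BNRSW} proved the existence criterion for second
countable Hausdorff \'etale groupoids. They embed the reduced $C^*$-algebra of
the interior of the isotropy, compress regular representations, and apply
Tomiyama's theorem on norm one projections. Uniqueness is a special case of
Pitts' theorem on pseudo-expectations for regular maximal abelian inclusions
\cite[Theorem~3.5]{Pitts}. These results do not address $\lone$ or $\Aone$.

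The purpose of the present paper is to give one short argument for all the
above results of \cite{dJT}, in both algebras and for arbitrary $X$. It rests
on the function
\[
\widehat a(x,z)=\sum_k\chi_k(x)f_k(x)z^k\qquad(x\in X,\ z\in\T),
\]
which we attach to \emph{every} $a=\sum_kf_k\delta^k$ in $\lone$, whether or
not the $\chi_k$ are continuous. For fixed $(x,z)$ it is visibly a vector
state. On the commutant it is the ordinary Fourier transform, and counting the
terms of $a^n$ shows that its supremum norm is both the spectral radius and
the $C^*$-norm of $a$. This yields the characters and the $C^*$-envelope
together. The projection leaves $\widehat a$ unchanged, so its positivity and
contractivity need no computation, and its uniqueness follows from the
relation $f\delta^k=\delta^k(f\circ\sigma^k)$. There is no distinction between
types of points, and no use of irreducible representations of $\cstar$,
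Baire's theorem, groupoids, or Tomiyama's theorem.

The contribution lies in this arrangement, and the individual devices have a
history. The comparison of spectral radii by growth goes back to Hulanicki
\cite{Hul66,Hul72}; see \cite[Section~6]{Flores} for a recent version with
coefficients. Our vector states play the role of the compressions in
\cite{BNRSW}. Lemma~\ref{l:module} is the usual multiplicative domain
argument, cf.\ \cite{Choi}. The first part of Lemma~\ref{l:rigid} is proved
essentially as in \cite{dJT}, and the second part adapts a familiar uniqueness
argument for expectations onto $C(X)$, cf.\ \cite{Renault,Zarikian}.

It is asked in the introduction of \cite{dJT} whether a norm one projection
from $\lone$ onto $\Aone$ must be unique. We show that, when one exists, it is
unique if and only if $U_1\neq\emptyset$. We have not found this in the
literature.

\medskip
Section~\ref{s:preliminaries} fixes the notation and lists the textbook facts
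that we use.

Section~\ref{s:commutant} introduces $\widehat a$, and determines the
$C^*$-envelope and the characters of $\Aone$.

Section~\ref{s:projections} proves the projection theorem for the two algebras
simultaneously.

The Appendix, on which nothing else depends, treats norm one projections in
$\lone$. The topological results on periodic points in the appendix of
\cite{dJT} are not needed here, and we do not reprove them.

\section{Preliminaries}\label{s:preliminaries}

We fix a non-empty compact Hausdorff space $X$ and a homeomorphism $\sigma$ of
$X$. The algebra $\lone$ consists of the series $a=\sum_{k\in\Z}f_k\delta^k$
with $f_k\in C(X)$ and $\norm{a}_1:=\sum_k\norm{f_k}_\infty<\infty$, subject to
\[
\delta f\delta^{-1}=f\circ\sigma^{-1},\qquad \delta^*=\delta^{-1},\qquad
f^*=\overline f\qquad(f\in C(X)).
\]
It is a dense subalgebra of its enveloping $C^*$-algebra $\cstar$, whose norm
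satisfies $\norm{a}_*\leq\norm{a}_1$. The finite sums form the subalgebra
$\fs$. The commutants of $C(X)$ in $\fs$, $\lone$, and $\cstar$ are denoted by
$\Afin$, $\Aone$, and $\Astar$, and $\Delta(A)$ is the space of characters of
a commutative Banach algebra $A$.

Besides elementary Gelfand theory, we use the following standard facts.
\begin{enumerate}[\upshape (F1)]
\item The map $\sum_kf_k\delta^k\mapsto f_0$ extends to a faithful norm one
projection $E:\cstar\to C(X)$. If $c\in\cstar$ and $c(k):=E(c\delta^{-k})$,
then the Ces\`aro means of $\sum_kc(k)\delta^k$ converge to $c$. In
particular, $c$ is determined by its coefficients $c(k)$
\cite[Section~VIII.2]{Davidson}.
\item On a unital Banach algebra with isometric involution, a linear
functional $\phi$ with $\phi(b^*b)\geq0$ for all $b$ is continuous and
hermitian, and satisfies the Cauchy--Schwarz inequality. The (pure) states of
such an algebra are the restrictions of the (pure) states of its enveloping
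$C^*$-algebra. On a unital $C^*$-algebra, a functional with
$\norm{\phi}=\phi(1)=1$ is a state \cite[Sections~2.1 and~2.7]{Dixmier}.
\item If $Y$ is a compact Hausdorff space, then every character of a
$C^*$-subalgebra of $C(Y)$ containing $1$ is the evaluation at a point of $Y$
\cite[Section~2.10]{Dixmier}.
\end{enumerate}

For $k\in\Z$, let $U_k$ be the interior of $\{x\in X:\sigma^kx=x\}$, and let
$\chi_k$ be its characteristic function. Each $U_k$ is $\sigma$-invariant.
Since $U_0=X$ and $U_k\cap U_l\subset U_{k-l}$, the set
\[
H_x:=\{k\in\Z: x\in U_k\}
\]
is a subgroup of the stabiliser of $x$. We write $H_x=n_x\Z$ with $n_x\geq0$.
Thus $n_x$ is the least $n\geq1$ with $x\in U_n$, or $0$ if there is no such
$n$.

The description of the commutants in the next lemma is from \cite{dJST,ST}.

\begin{lem}\label{l:commutant}\quad
\begin{enumerate}[\upshape (i)]
\item A function $g\in C(X)$ vanishes outside $U_k$ if and only if
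$(f-f\circ\sigma^k)g=0$ for all $f\in C(X)$.
\item An element $c\in\cstar$ lies in $\Astar$ if and only if $c(k)$ vanishes
outside $U_k$ for all $k$. Consequently, $\Afin$ is dense in $\Aone$ and in
$\Astar$, in their respective norms.
\end{enumerate}
\end{lem}

\begin{proof}
As $C(X)$ separates points, the identities in (i) say that $\sigma^k$ fixes
every point of the open set $\{g\neq0\}$, i.e., that this set lies in $U_k$.
For (ii), apply (i) to $(fc-cf)(k)=(f-f\circ\sigma^{-k})c(k)$, noting that
$U_{-k}=U_k$. For the density, take partial sums in $\Aone$ and Ces\`aro means
in $\Astar$.
\end{proof}

\section{The commutant $\Aone$ and its $C^*$-envelope}\label{s:commutant}

We begin by constructing the vector states. The one estimate that we need is
Lemma~\ref{l:norms}, from which Theorems~\ref{t:envelope}
and~\ref{t:characters} can then be read off.

Fix $(x,z)\in X\times\T$. For $j\in\Z$, let $e_j$ be the standard basis vector
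of $\ell^2(\Z/H_x)$ belonging to the coset $j+H_x$, and put
\[
\pi_{x,z}(f)e_j=f(\sigma^jx)e_j\quad(f\in C(X)),\qquad
\pi_{x,z}(\delta)e_j=ze_{j+1}.
\]
This is well defined because $H_x$ fixes $x$. The unitary $\pi_{x,z}(\delta)$
conjugates $\pi_{x,z}(f)$ into $\pi_{x,z}(f\circ\sigma^{-1})$, so we obtain a
$^*$-representation of $\lone$, and hence of $\cstar$. For $c\in\cstar$, define
\[
\widehat c(x,z):=\langle\pi_{x,z}(c)e_0,e_0\rangle.
\]
Each map $c\mapsto\widehat c(x,z)$ is a state, so that
\begin{equation}\label{e:state}
\norm{\widehat c\,}_\infty\leq\norm{c}_*\quad\text{and}\quad
\widehat{c^*c}\geq0\qquad(c\in\cstar).
\end{equation}
For $a=\sum_kf_k\delta^k\in\lone$ we have
$\pi_{x,z}(a)e_0=\sum_kf_k(\sigma^kx)z^ke_k$, and therefore
\begin{equation}\label{e:formula}
\widehat a(x,z)=\sum_{k\in H_x}f_k(x)z^k=\sum_k\chi_k(x)f_k(x)z^k.
\end{equation}

\begin{lem}\label{l:fourier}
If $a=\sum_kf_k\delta^k\in\Aone$, then $\widehat a(x,z)=\sum_kf_k(x)z^k$, and
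$\norm{f_k}_\infty\leq\norm{\widehat a}_\infty$ for all $k$. The map
$a\mapsto\widehat a$ is an injective unital $^*$-homomorphism from $\Aone$
into $C(X\times\T)$. In particular, $\Aone$ is commutative.
\end{lem}

\begin{proof}
Since $\chi_kf_k=f_k$, the formula follows from \eqref{e:formula}. The series
converges uniformly, so $\widehat a$ is continuous, and $f_k(x)$ is the $k$th
Fourier coefficient of $\widehat a(x,\cdot)$. This gives the inequality and
the injectivity. If $k\notin H_x$, then $\sigma^kx\notin U_k$, so
$f_k(\sigma^kx)=0$. Hence $\pi_{x,z}(a)e_0=\widehat a(x,z)e_0$, and the state
$a\mapsto\widehat a(x,z)$ is multiplicative on $\Aone$.
\end{proof}

Let $r(a)=\lim_n\norm{a^n}_1^{1/n}$ be the spectral radius of $a\in\Aone$. If
$\pi$ is a $^*$-homomorphism from $\Aone$ into a $C^*$-algebra, then $\pi$ is
contractive and $\pi(a)$ is normal, so that
\begin{equation}\label{e:normal}
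\norm{\pi(a)}=\lim_n\norm{\pi(a^n)}^{1/n}\leq r(a).
\end{equation}

\begin{lem}\label{l:norms}
$\norm{\widehat a}_\infty=\norm{a}_*=r(a)$ for all $a\in\Aone$.
\end{lem}

\begin{proof}
By \eqref{e:state} and \eqref{e:normal},
$\norm{\widehat a}_\infty\leq\norm{a}_*\leq r(a)$. If
$a=\sum_{|k|\leq N}f_k\delta^k\in\Afin$, then $a^n$ has at most $2nN+1$
non-zero coefficients, and Lemma~\ref{l:fourier} bounds each of them by
$\norm{\widehat a}_\infty^n$. Thus
\[
\norm{a^n}_1\leq(2nN+1)\norm{\widehat a}_\infty^n,
\]
whence $r(a)\leq\norm{\widehat a}_\infty$. Both sides of this inequality are
seminorms on the commutative algebra $\Aone$, dominated by $\norm{\cdot}_1$,
so it extends from $\Afin$ to $\Aone$.
\end{proof}

The following contains \cite[Proposition~4.1 and Theorem~5.1]{dJT}.

\begin{thm}\label{t:envelope}\quad
\begin{enumerate}[\upshape (i)]
\item The map $c\mapsto\widehat c$ is an isometric unital $^*$-homomorphism
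from $\Astar$ into $C(X\times\T)$.
\item The enveloping $C^*$-algebra of $\Aone$ is $\Astar$.
\item Restriction is a homeomorphism from $\Delta(\Astar)$ onto
$\Delta(\Aone)$.
\end{enumerate}
\end{thm}

\begin{proof}
Recall that $\Aone$ is dense in $\Astar$. Part (i) follows from the two lemmas
and \eqref{e:state} by continuity. By \eqref{e:normal} and
Lemma~\ref{l:norms}, $\norm{\cdot}_*$ is the largest $C^*$-seminorm on
$\Aone$, which is (ii). A character $\omega$ of $\Aone$ satisfies
$|\omega(a)|\leq r(a)=\norm{a}_*$, so it extends uniquely to a character of
$\Astar$. Restriction is thus a continuous bijection between compact Hausdorff
spaces.
\end{proof}

We write $\psi_{x,z}$ for the character $c\mapsto\widehat c(x,z)$ of either
commutant. These characters separate points, and $\psi_{x,z}$ restricts to the
evaluation $\ev_x$ on $C(X)$. We can now recover
\cite[Proposition~3.8, Theorems~3.9 and~3.10]{dJT}.

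\begin{thm}\label{t:characters}\quad
\begin{enumerate}[\upshape (i)]
\item The map $\psi:(x,z)\mapsto\psi_{x,z}$ is a quotient map from $X\times\T$
onto $\Delta(\Aone)$.
\item The characters of $\Aone$, each listed once, and their fibres under
$\psi$ are:
\begin{enumerate}[\upshape (a)]
\item for $n_x=0$, the character $\sum_kf_k\delta^k\mapsto f_0(x)$, with fibre
$\{x\}\times\T$;
\item for $n_x\geq1$ and $\lambda\in\T$, the character
$\sum_kf_k\delta^k\mapsto\sum_jf_{jn_x}(x)\lambda^j$, with fibre
$\{(x,z):z^{n_x}=\lambda\}$.
\end{enumerate}
\item The algebra $\Aone$ is hermitian and semisimple, and its pure states are
exactly its characters.
\end{enumerate}
\end{thm}

\begin{proof}
The map $\psi$ is onto by Theorem~\ref{t:envelope} and (F3), and it is
continuous because each $\widehat a$ is. A continuous surjection between
compact Hausdorff spaces is a quotient map.

By \eqref{e:formula}, $\psi_{x,z}$ is the listed character, with
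$\lambda=z^{n_x}$. Conversely, $\psi_{x,z}$ determines $x$ by restriction to
$C(X)$. It then determines $z^{n_x}=\psi_{x,z}(h\delta^{n_x})$, where
$h\in C(X)$ vanishes outside $U_{n_x}$ and $h(x)=1$. This proves (ii).

All characters are hermitian and they separate points, so $\Aone$ is hermitian
and semisimple. By (F2) and Theorem~\ref{t:envelope}, its pure states are the
restrictions of the characters of $\Astar$, i.e., its own characters.
\end{proof}

\begin{rem}
The restriction diagrams in \cite[Theorem~4.2]{dJT} are not needed here, but
they follow at once. By \cite[\S4]{Tomiyama}, the pure state extensions of
$\ev_x$ to $\cstar$ are $\ev_x\circ E$ if $x$ is aperiodic, and the states
$\sum_kf_k\delta^k\mapsto\sum_jf_{jp}(x)\mu^j$, for $\mu\in\T$, if $x$ has
period $p$. On the commutant, $f_k(x)=0$ unless $k\in H_x$. In the first case
$H_x=\{0\}$, and the restriction is $\psi_{x,1}$. In the second case
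$H_x\subset p\Z$, and the restriction is $\psi_{x,z}$ with $z^p=\mu$. Two such
restrictions agree precisely when the values of $\mu^{n_x/p}$ do.
\end{rem}

\section{Positive projections onto $\Aone$ and $\Astar$}\label{s:projections}

In this section $(B,A)$ stands for either $(\lone,\Aone)$ or
$(\cstar,\Astar)$. We show that positivity forces the module properties of a
projection, that these force its formula, and that this formula does define a
positive projection. The results are collected in Theorem~\ref{t:projection}.

Projections are linear, but are not assumed to be continuous. As in
\cite{dJT}, a projection $P$ from $B$ onto $A$ is \emph{positive} if
$\phi(P(b^*b))\geq0$ for all $b\in B$ and all states $\phi$ of $A$. By
Theorem~\ref{t:envelope} and (F2), this means that $\widehat{P(b^*b)}\geq0$
for all $b\in B$; for $\cstar$ it is the usual notion. We call $P$
\emph{faithful} if its kernel contains no non-zero finite sum
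$\sum_jb_j^*b_j$.

\begin{lem}\label{l:module}
A positive projection $P$ from $B$ onto $A$ is an involutive morphism of
$A$-bimodules, and each functional $\psi_{x,z}\circ P$ is continuous.
\end{lem}

\begin{proof}
The functional $\phi=\psi_{x,z}\circ P$ is positive, hence continuous and
hermitian by (F2). Let $a\in A$ and $d=a-\psi_{x,z}(a)1$. Then
$\phi(d^*d)=\phi(dd^*)=|\psi_{x,z}(d)|^2=0$, so the Cauchy--Schwarz inequality
gives $\phi(db)=\phi(bd)=0$ for all $b\in B$. That is,
$\phi(ab)=\phi(ba)=\psi_{x,z}(a)\phi(b)$. Since the $\psi_{x,z}$ separate the
points of $A$, we conclude that $P(ab)=P(ba)=aP(b)=P(b)a$ and
$P(b^*)=P(b)^*$.
\end{proof}

\begin{lem}\label{l:rigid}
Let $Q:\fs\to\Astar$ be a linear map that is the identity on $\Afin$.
\begin{enumerate}[\upshape (i)]
\item If $Q$ is a morphism of left or of right $C(X)$-modules, then every
$U_k$ is closed.
\item If $Q$ is both, then $Q(f\delta^k)=\chi_kf\delta^k$ for all $f\in C(X)$
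and $k\in\Z$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $c=Q(\delta^k)$; it commutes with $C(X)$. If $h\in C(X)$ vanishes outside
$U_k$, then $h\delta^k=\delta^kh\in\Afin$, so either module property gives
$hc=h\delta^k$. Hence $hc(k)=h$ for all such $h$, and $c(k)=1$ on $U_k$. As
$c(k)$ vanishes outside $U_k$, we see that $\chi_k=c(k)$ is continuous, which
proves (i).

In (ii) we have, for all $f\in C(X)$,
\[
fc=Q(f\delta^k)=Q\bigl(\delta^k(f\circ\sigma^k)\bigr)=(f\circ\sigma^k)c.
\]
By Lemma~\ref{l:commutant}(i), \emph{every} coefficient of $c$ vanishes
outside $U_k$. Therefore $c=\chi_kc=Q(\chi_k\delta^k)=\chi_k\delta^k$, and
$Q(f\delta^k)=fc=\chi_kf\delta^k$.
\end{proof}

\begin{lem}\label{l:existence}
If every $U_k$ is closed, then there is a faithful positive norm one
projection $E'$ from $B$ onto $A$ such that
\begin{equation}\label{e:projection}
E'\Bigl(\sum_kf_k\delta^k\Bigr)=\sum_k\chi_kf_k\delta^k\qquad
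\text{for all }\sum_kf_k\delta^k\in\lone.
\end{equation}
\end{lem}

\begin{proof}
The $\chi_k$ are continuous, so \eqref{e:projection} defines a norm one
projection from $\lone$ onto $\Aone$. By \eqref{e:formula},
$\widehat{E'(a)}=\widehat a$ for all $a\in\lone$. Lemma~\ref{l:norms} and
\eqref{e:state} then give
\[
\norm{E'(a)}_*=\norm{\widehat a}_\infty\leq\norm{a}_*.
\]
Hence $E'$ extends to a norm one projection from $\cstar$ onto $\Astar$, and
$\widehat{E'(c)}=\widehat c$ for all $c\in\cstar$. Both projections are
positive by \eqref{e:state}. They are faithful because $E\circ E'=E$ and $E$
is faithful.
\end{proof}

Together, the three lemmas give \cite[Theorems~5.2, 5.4, 5.6, and~5.7]{dJT}.

\begin{thm}\label{t:projection}
For $(B,A)=(\lone,\Aone)$, as well as for $(B,A)=(\cstar,\Astar)$, the
following statements are equivalent:
\begin{enumerate}[\upshape (i)]
\item Every $U_k$ is closed.
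\item There is a positive projection from $B$ onto $A$.
\item Some morphism of left $C(X)$-modules $\fs\to A$, not necessarily
continuous, is the identity on $\Afin$.
\item Some morphism of right $C(X)$-modules $\fs\to A$, not necessarily
continuous, is the identity on $\Afin$.
\end{enumerate}
For $B=\cstar$ they are also equivalent to:
\begin{enumerate}[\upshape (i)]
\setcounter{enumi}{4}
\item There is a norm one projection from $\cstar$ onto $\Astar$.
\end{enumerate}
When they hold, the only projection as in \textup{(ii)} or \textup{(v)} is the
map $E'$ determined by \eqref{e:projection}. It is faithful, positive,
involutive, and of norm one, it is a morphism of $A$-bimodules, and it
projects $\fs$ onto $\Afin$.
\end{thm}

\begin{proof}
By Lemma~\ref{l:existence}, (i) implies (ii) and (v). A projection $P$ as in
(v) is positive: each $\psi_{x,z}\circ P$ has norm one and maps $1$ to $1$, so
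it is a state by (F2). Statement (ii) implies (iii) and (iv) by
Lemma~\ref{l:module}, and each of these implies (i) by Lemma~\ref{l:rigid}(i).

A positive projection $P$ agrees with $E'$ on $\fs$, by Lemmas~\ref{l:module}
and~\ref{l:rigid}(ii). The continuous functionals $\psi_{x,z}\circ P$ and
$\psi_{x,z}\circ E'$ therefore agree on $B$, and $P=E'$. The properties of
$E'$ are contained in Lemmas~\ref{l:module} and~\ref{l:existence}.
\end{proof}

\begin{rem}
In the arXiv version of \cite{dJT}, the proof that $E'$ is contractive on
$\cstar$ passes through the inequality $\norm{a}_1\leq\norm{a}_*$, which is
the wrong way round. The statement is unaffected, as Lemma~\ref{l:existence}
shows.
\end{rem}

\appendix

\section{Norm one projections onto $\Aone$}

For $\lone$, the existence of a norm one projection is governed by the same
condition as for $\cstar$, but uniqueness can fail.

\begin{prop}
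There is a norm one projection from $\lone$ onto $\Aone$ if and only if every
$U_k$ is closed. It is then unique if and only if $U_1\neq\emptyset$.
\end{prop}

\begin{proof}
If every $U_k$ is closed, then $E'$ is such a projection. Conversely, let $P$
be one. Fix $k\in\Z$ and $u\in C(X)$ with $|u|=1$, and let $g$ be the $k$th
coefficient of $P(u\delta^k)$. Given $x\in U_k$, choose $h\in C(X)$, vanishing
outside $U_k$, with $0\leq h\leq1$ and $h(x)=1$. Both $P(u\delta^k)$ and
\[
P\bigl((1-2h)u\delta^k\bigr)=P(u\delta^k)-2hu\delta^k
\]
have norm at most one. Hence $|g(x)|\leq1$ and $|g(x)-2u(x)|\leq1$, which
forces $g(x)=u(x)$. As $g$ vanishes outside $U_k$, we have $g=\chi_ku$. Taking
$u=1$ shows that $U_k$ is closed.

Suppose that $U_1\neq\emptyset$. Since $U_1\subset U_k$, we have
$\norm{g}_\infty=1$, so all other coefficients of $P(u\delta^k)$ are zero.
Thus $P(u\delta^k)=E'(u\delta^k)$. The unimodular functions span $C(X)$, and
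therefore $P=E'$.

Suppose that $U_1=\emptyset$. Then $a(1)=0$ for all $a\in\Aone$, so
$P(a):=E'(a)+a(1)$ defines a projection from $\lone$ onto $\Aone$. Since
$\chi_1=0$,
\[
\norm{P(a)}_1\leq\sum_{k\neq1}\norm{a(k)}_\infty+\norm{a(1)}_\infty
=\norm{a}_1.
\]
Finally, $P(\delta)=1$, whereas $E'(\delta)=0$.
\end{proof}

For an irrational rotation of the circle, for example, there are many norm one
projections from $\lone$ onto $\Aone=C(\T)$, and just one of them is positive.
This confirms the suggestion in \cite{dJT} that uniqueness is due to
positivity rather than to the norm.

\end{document}
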